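\documentclass[11pt]{article}
\usepackage{fullpage,amsthm,amssymb,amsmath,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{observation}[theorem]{Observation}
\newtheorem*{question*}{Open Problem}

\newcommand{\cP}{\mathcal{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cn}{\operatorname{cn}}
\newcommand{\nd}{\operatorname{nd}}
\newcommand{\mwis}{\textsc{Maximum Weight Independent Set}}

\title{A polynomial-time algorithm for Independent Set\\ on graphs of twin-width three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that \mwis\ can be solved in polynomial time on graphs of twin-width at most $3$, given a contraction sequence that witnesses this bound. Such an algorithm was known for twin-width $2$, and the problem is NP-hard for twin-width $4$. The remaining case was posed as an open problem by Bonnet, and again by Bonnet and Chang, who proved that \textsc{$3$-Coloring}, \textsc{Feedback Vertex Set} and \textsc{Dominating Set} are NP-complete for twin-width $3$.

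We also solve the problem in time $n^{\cO(\log^3 n)}$ when no contraction sequence is given. Hence it is not NP-hard on graphs of twin-width at most $3$, unless every problem in NP has a quasi-polynomial-time algorithm. Both results carry over to \textsc{Maximum Weight Clique}.
\end{abstract}

\section{Introduction}

An independent set in a graph is a set of pairwise non-adjacent vertices. Finding one of maximum size or weight is NP-hard, and the problem is a standard test of what a structural restriction is worth algorithmically. In this paper the restriction is small \emph{twin-width}, a parameter of Bonnet, Kim, Thomass\'e and Watrigant~\cite{tww1}. A graph has twin-width at most $d$ if its vertices can be merged step by step into a single part in such a way that, at all times, each part is complete or anticomplete to all but at most $d$ other parts. Such a process is called a \emph{$d$-sequence}.

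\textsc{Maximum Independent Set} is solvable in polynomial time when a $2$-sequence is given~\cite{tww3}, and it is NP-hard on graphs of twin-width at most $4$~\cite{BBD22}. Its complexity for twin-width $3$ was left open by Bonnet~\cite[Question~5]{Bon26} and by Bonnet and Chang~\cite{BC26a}. We settle this case.

\begin{theorem}\label{thm:main}
Given a vertex-weighted graph and a $3$-sequence of it, we can solve \mwis\ in polynomial time.
\end{theorem}

The closest earlier result is due to Bonnet, Chang, Duron, Geniet and Kwon~\cite{BCDGK26}. They give a polynomial-time algorithm for contraction sequences whose red graphs have bounded \emph{component max-leaf}. For a $3$-sequence this amounts to bounding the number of parts of red degree $3$ in each red component, whereas Theorem~\ref{thm:main} places no bound on that number. For the whole class of twin-width at most $3$, the best exact algorithms we know of take subexponential time. The class excludes a planar induced minor (see~\cite{BC26a}), so the $2^{\tilde{\cO}(n^{2/3})}$-time algorithm of Korhonen and Lokshtanov~\cite{KL24} applies. Excluding a planar induced minor does not by itself make the problem tractable~\cite{BC26a}. Moreover, \textsc{$3$-Coloring}, \textsc{Feedback Vertex Set} and \textsc{Dominating Set} are NP-complete even when a $3$-sequence is given~\cite{BC26a}.

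Like the algorithms of~\cite{tww3,BCDGK26}, Theorem~\ref{thm:main} takes the sequence as part of the input. Our second result removes this assumption, at the price of a quasi-polynomial running time.

\begin{theorem}\label{thm:noseq}
Given only a vertex-weighted $n$-vertex graph of twin-width at most $3$, we can solve \mwis\ in time $n^{\cO(\log^3 n)}$.
\end{theorem}

A graph and its complement have the same $d$-sequences, so both theorems also hold for \textsc{Maximum Weight Clique}.

We now outline the proofs. Our algorithm resembles that of Jaffke, Kwon and Telle~\cite{JKT17} for \textsc{Feedback Vertex Set} on graphs of bounded mim-width. Theirs does not store how a solution meets a cut. It stores a core of bounded size, together with a \emph{vertex cover of the remaining crossing edges that the solution avoids}. Only polynomially many covers are needed, because the cut has no large induced matching. We also index our table by avoided vertex covers. Graphs of twin-width $2$ have bounded mim-width~\cite{BC26b}, so there the cuts can be fixed in advance. Graphs of twin-width $3$ do not, as follows from~\cite{BGGHPS23} and~\cite{BMPY25}. Our cuts therefore have to depend on the solution, and the task is to keep the number of covers polynomial all the same.

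Read a $3$-sequence backwards, so that parts are split, and consider a red edge $\{A,B\}$ crossing a cut, where $A$ is about to be split. If $B$ has red degree $3$, then it has no room for another red edge, so the crossing edge cannot be duplicated. If $B$ has red degree at most $2$, then we move $B$ to the side of $A$, which replaces the crossing edge by at most one other. Thus each red edge has a single \emph{track} through the sequence. Moving $B$ is harmless unless some solution vertex is complete to $B$. In that event the solution avoids $B$, so we delete $B$ and stop following the track. A track thereby contributes one of linearly many covers, much as a cut of mim-value one does in~\cite{JKT17}. Since the same moves serve all cuts at once, the cuts form a tree, over which we run a dynamic program.

We borrow three ideas. That an independent set cannot meet two completely joined parts is the basis of the algorithms in~\cite{tww3,BCDGK26}. Our way of combining table entries, component by component and with ties broken in advance, follows the container method of Abrishami, Chudnovsky, Pilipczuk, Rz\k{a}\.zewski and Thomass\'e~\cite{ACPRT24}. Theorem~\ref{thm:noseq} is proved by bounding the neighbor-depth of Bergougnoux, Korhonen and Razgon~\cite{BKR23}. We also note that the tightness of red degree $3$ was exploited for subdivisions by Ahn, Chakraborti, Hendrey and Oum~\cite{ACHO25}.

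Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:tracks} introduces tracks and proves the structural statement behind both theorems. Theorem~\ref{thm:main} is proved in Section~\ref{sec:algo}, and Theorem~\ref{thm:noseq} in Section~\ref{sec:noseq}.

\section{Preliminaries}\label{sec:prelim}

Graphs are finite and simple, and $[n]=\{1,\dots,n\}$. Throughout, $G$ is a graph with vertex set $V$ and $n=|V|$. We write $N(v)$ and $N[v]$ for the open and closed neighborhood of $v$, and we identify a component of a graph with its vertex set. For a non-empty set $P\subseteq V$, its \emph{common neighborhood} $\cn(P)$ is the set of vertices adjacent to all vertices of $P$. Note that $\cn(P)\cap P=\emptyset$.

\subsection{Twin-width}

A pair $\{P,Q\}$ of disjoint non-empty vertex sets is \emph{black} if all edges between $P$ and $Q$ are present, \emph{empty} if none is, and \emph{red} otherwise. We call $P$ and $Q$ the \emph{ends} of the pair.

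\begin{definition}[$d$-Sequence, twin-width]
A \emph{$d$-sequence} of $G$ is a sequence $\cP_1,\dots,\cP_n$ of partitions of $V$ with the following properties.
\begin{enumerate}[(i)]
\item $\cP_1=\{V\}$, and $\cP_{t+1}$ arises from $\cP_t$ by splitting one part $A_t$ into two non-empty parts, the \emph{halves} of $A_t$.
\item For each $t$, the \emph{red graph} $R_t$, whose vertices are the parts of $\cP_t$ and whose edges are the red pairs of parts, has maximum degree at most $d$.
\end{enumerate}
The \emph{twin-width} of $G$ is the least $d$ for which $G$ has a $d$-sequence.
\end{definition}

This is the usual contraction sequence~\cite{tww1}, listed in reverse. We refer to $t$ as the \emph{time} and write $\deg_t(P)$ for the degree of $P$ in $R_t$. The partition $\cP_n$ consists of singletons, so $R_n$ has no edges. Twin-width does not increase when we pass to an induced subgraph.

\subsection{Sets avoided by a solution}

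We assume that the weights $\omega(v)$ are integers. Number the vertices $v_1,\dots,v_n$ and replace $\omega(v_i)$ by $2^n\omega(v_i)+2^{i-1}$. Distinct vertex sets then have distinct weights, and the optimum for the new weights is an optimum for the old ones. We make this replacement once and for all, so every induced subgraph has a unique heaviest independent set.

\begin{observation}\label{obs:component}
Let $I$ be the heaviest independent set of $G$, let $D\subseteq V\setminus I$, and let $C$ be a component of $G-D$. Then $I\cap C$ is the heaviest independent set of $G[C]$.
\end{observation}

Indeed, no vertex of $I\setminus C$ has a neighbor in $C$, so $I\cap C$ can be exchanged for any independent set of $G[C]$.

\begin{definition}[Open and blocked sets]
Let $I$ be an independent set. A non-empty set $P\subseteq V$ is \emph{blocked} if $\cn(P)$ contains a vertex of $I$, and \emph{open} otherwise.
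\end{definition}

A blocked set is disjoint from $I$, and all its non-empty subsets are blocked. Thus $I$ avoids $P$ if $P$ is blocked, and it avoids $\cn(P)$ if $P$ is open.

\section{Tracks and their covers}\label{sec:tracks}

In this section we fix a $3$-sequence of $G$ and an arbitrary independent set $I$. The words open and blocked refer to $I$.

\subsection{The track of a red edge}

\begin{definition}[Successor, track]\label{def:track}
Let $t<n$ and let $e$ be an edge of $R_t$. Its \emph{successor}, if it has one, is the edge of $R_{t+1}$ given by the following rules.
\begin{enumerate}[(S1)]
\item If $A_t$ is not an end of $e$, then the successor is $e$.
\item If $e=\{A_t,B\}$ and $\deg_t(B)\le 2$, then the successor is $\{B,B'\}$, where $B'\neq A_t$ is the other neighbor of $B$ in $R_t$. If there is no such neighbor, then $e$ has no successor.
\item If $e=\{A_t,B\}$ and $\deg_t(B)=3$, then the successor is $\{A',B\}$, where $A'$ is a half of $A_t$ adjacent to $B$ in $R_{t+1}$. If there is no such half, then $e$ has no successor.
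\end{enumerate}
The \emph{track} of an edge $e$ of $R_\tau$ is the maximal sequence $e_\tau=e,e_{\tau+1},e_{\tau+2},\dots$ in which each term is the successor of the previous one. We call $e_t$ its \emph{position} at time $t$.
\end{definition}

In (S3) the part $B$ keeps its two other red neighbors at time $t+1$. Since $\deg_{t+1}(B)\le 3$, at most one half of $A_t$ is adjacent to $B$ in $R_{t+1}$. So the successor is unique.

\begin{definition}[Covers of a track]
Given a track, list the two ends of its first position, then the two ends of its second position, and so on, fixing the order within each pair arbitrarily. Let $Q_1,\dots,Q_m$ be this list, where $m\le 2n$. The \emph{covers} of the track are the sets
\[
Z_j=\cn(Q_1)\cup\dots\cup\cn(Q_{j-1})\cup Q_j \quad (j\in[m]),
\qquad
Z_{m+1}=\cn(Q_1)\cup\dots\cup\cn(Q_m).
\]
Let $j(I)$ be the least index of a blocked set in the list, and let $j(I)=m+1$ if there is none. We call $Z_{j(I)}$ the \emph{selected cover}. A position is \emph{live} if both of its entries in the list have index less than $j(I)$.
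\end{definition}

Tracks and their covers depend only on the $3$-sequence. The set $I$ merely selects one of at most $2n+1$ covers. The following facts are immediate from the definition.

\begin{observation}\label{obs:cover}
Let $Z$ be the selected cover of a track.
\begin{enumerate}[(i)]
\item $Z\cap I=\emptyset$.
\item If $Q$ is an end of a live position, then $Q$ is open and $\cn(Q)\subseteq Z$.
\item The first position that is not live, if any, has a blocked end that is contained in $Z$.
\end{enumerate}
\end{observation}

\subsection{The tree of an independent set}

For $t<n$, define $F_t\subseteq\cP_t$ as follows. If $A_t$ is blocked, then $F_t=\emptyset$. If $A_t$ is open, then $F_t$ consists of the open neighbors $B$ of $A_t$ in $R_t$ with $\deg_t(B)\le 2$. Define $\pi_t\colon\cP_{t+1}\to\cP_t$ by
\[
\pi_t(P)=
\begin{cases}
A_t & \text{if $P$ is a half of $A_t$ or $P\in F_t$,}\\
P & \text{otherwise.}
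\end{cases}
\]

\begin{definition}[Tree of $I$, territory]
The rooted tree $T_I$ has a \emph{node} $(t,P)$ for each $t\in[n]$ and $P\in\cP_t$. Its root is $(1,V)$, and the parent of $(t+1,P)$ is $(t,\pi_t(P))$. The \emph{territory} $K(t,P)$ is the set of vertices $v$ such that $(n,\{v\})$ is a descendant of $(t,P)$, where a node counts as its own descendant.
\end{definition}

For each $t$, every vertex lies in exactly one of the territories $K(t,P)$. Some of them may be empty, since a node $(t,B)$ with $B\in F_t$ has no children.

For $t<n$, let $\Gamma(t,P)=\{P\}$ if $P\neq A_t$. Let $\Gamma(t,A_t)$ consist of the two halves of $A_t$ and the neighbors $B$ of $A_t$ in $R_t$ with $\deg_t(B)\le2$. These subsets of $\cP_{t+1}$ do not depend on $I$.

\begin{observation}\label{obs:tree}
Let $(t,P)$ be a node of $T_I$.
\begin{enumerate}[(i)]
\item If $t<n$, then every child of $(t,P)$ has the form $(t+1,P')$ with $P'\in\Gamma(t,P)$, and $|\Gamma(t,P)|\le5$.
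\item If $P$ is blocked, then $K(t,P)=P$. In particular, $K(t,P)\cap I=\emptyset$.
\end{enumerate}
\end{observation}

For (ii), note that a blocked part is not in $F_t$, and that $F_t$ is empty when $A_t$ is blocked. So the children of a node with a blocked part $P$ partition $P$ into blocked parts, and we conclude by induction on $n-t$.

\subsection{Following a cut}

Let $\tau\in[n]$ and $L\subseteq\cP_\tau$. Put $L_\tau=L$ and $L_{t+1}=\pi_t^{-1}(L_t)$ for $\tau\le t<n$. The \emph{sides} at time $t$ are $L_t$ and $\cP_t\setminus L_t$, and a pair of parts of $\cP_t$ is \emph{crossing} if its ends lie on different sides. We write $E(L)$ for the set of crossing edges of $R_\tau$. The union of the singletons in $L_n$ is
\[
K(\tau,L)=\bigcup_{P\in L}K(\tau,P).
\]

A part $B\in\cP_t$ \emph{switches} at time $t$ if $B\in F_t$ and $\{A_t,B\}$ is crossing. From time $t$ to time $t+1$, the switching parts change sides, the halves of $A_t$ inherit the side of $A_t$, and all other parts keep their sides.

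\begin{proposition}\label{prop:follow}
Let $D\subseteq V$ contain the selected cover of the track of every edge in $E(L)$, and an end of every crossing black pair at time $\tau$. Call a pair of parts \emph{settled} if
\begin{itemize}
\item it is black or has a blocked end, and
\item one of its ends is contained in $D$.
\end{itemize}
Then for every $t\ge\tau$, each crossing pair at time $t$ is empty, or settled, or is the position at time $t$ of the track of an edge in $E(L)$ and is live on that track.
\end{proposition}

\begin{proof}
We call a pair of the third kind simply \emph{live}. By Observation~\ref{obs:cover}(ii) and~(iii), the following holds.
\begin{quote}
$(\ast)$ If a pair is live at time $t$, then its ends are open, their common neighborhoods are contained in $D$, and its successor, if there is one, is live or settled at time $t+1$.
\end{quote}

We use induction on $t$. At time $\tau$, a crossing black pair is settled by the choice of $D$. A crossing red pair is the first position of its own track, so it is live or settled by Observation~\ref{obs:cover}(iii).

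Suppose that the statement holds at time $t<n$, and write $A=A_t$. Let $\{W,W'\}$ be a crossing pair at time $t+1$ that is not empty, and let $U\supseteq W$ and $U'\supseteq W'$ be the parts of $\cP_t$ containing its ends. The two halves of $A$ lie on the same side, so $U\neq U'$.

\begin{description}
\item[Case 1 (one of $U$ and $U'$ switches).]
Say that $U$ switches. Then $W=U$, and $\{A,U\}$ is a crossing red pair at time $t$ with two open ends. Such a pair is neither empty nor settled, so it is live. By $(\ast)$, we have $\cn(U)\subseteq D$.

At time $t+1$, the part $W$ lies on the same side as both halves of $A$. Hence $W'$ is not a half of $A$, and so $W'=U'\neq A$. If $\{U,U'\}$ is black, then $U'\subseteq\cn(U)\subseteq D$, and $\{W,W'\}$ is settled. Otherwise $\{U,U'\}$ is red. As $\deg_t(U)\le2$, it is then the successor of $\{A,U\}$ by~(S2), and it is live or settled by~$(\ast)$.

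\item[Case 2 (neither $U$ nor $U'$ switches).]
Then $\{U,U'\}$ is a crossing pair at time $t$ that is not empty. Suppose that it is settled. Being black, having a blocked end, and having an end inside $D$ are all preserved when the ends shrink, so $\{W,W'\}$ is settled too. We may therefore assume that $\{U,U'\}$ is live.

If $A\notin\{U,U'\}$, then $\{W,W'\}=\{U,U'\}$ is its own successor by~(S1), and we are done by~$(\ast)$. So assume that $U=A$. Then $W$ is a half of $A$, and $W'=U'$. The parts $A$ and $U'$ are open, adjacent in $R_t$, and on different sides. As $U'$ does not switch, we must have $\deg_t(U')=3$. If $\{W,U'\}$ is black, then $W\subseteq\cn(U')\subseteq D$ by~$(\ast)$, and the pair is settled. Otherwise it is red. It is then the successor of $\{A,U'\}$ by~(S3), and it is live or settled by~$(\ast)$.
\end{description}
This completes the induction.
\end{proof}

We draw two consequences. The first is the case $D=V$, combined with the fact that a red pair with two open ends is never settled.

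\begin{corollary}\label{cor:live}
At every time $t\ge\tau$, each crossing edge of $R_t$ with two open ends is a live position of the track of an edge in $E(L)$.
\end{corollary}

For the second, let $\cD(t,P)$ be the family of all sets obtained as the union of $\cn(P)$ and one cover of the track of each edge of $R_t$ incident with $P$. This family has at most $(2n+1)^3$ members, does not depend on $I$, and can be listed in polynomial time. Let $D_I(t,P)$ be the member obtained by taking the selected covers.

\begin{corollary}[Avoided Covers Lemma]\label{cor:cover}
Let $P\in\cP_t$ be open. Then $D_I(t,P)$ is disjoint from $I$, and it is a vertex cover of the edges of $G$ between $K(t,P)$ and $V\setminus K(t,P)$. In particular, every component of $G-D_I(t,P)$ that meets $K(t,P)$ is contained in $K(t,P)$.
\end{corollary}

\begin{proof}
Disjointness follows from Observation~\ref{obs:cover}(i) and the fact that $P$ is open. Every part that forms a black pair with $P$ is contained in $\cn(P)$. So Proposition~\ref{prop:follow} applies with $\tau=t$, $L=\{P\}$ and $D=D_I(t,P)$. At time $n$ there are no red pairs, and hence no live ones. Thus, for every edge $uv$ with $u\in K(t,P)$ and $v\notin K(t,P)$, the crossing pair $\{\{u\},\{v\}\}$ is settled. This means that $u\in D$ or $v\in D$.
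\end{proof}

\section{Independent Set on graphs of twin-width three}\label{sec:algo}

We now prove Theorem~\ref{thm:main}. Let $I$ be the heaviest independent set of $G$. The algorithm knows neither $I$ nor the tree $T_I$, but it does know the sets $\Gamma(t,P)$ and the families $\cD(t,P)$.

The table has an entry $J[t,P,D]$ for every $t\in[n]$, $P\in\cP_t$ and $D\in\cD(t,P)$. Each entry is an independent set of $G-D$. We fill the table in the order $t=n,n-1,\dots,1$.

\medskip\noindent\textbf{Time $n$.}
Here $P=\{v\}$ for some vertex $v$, and the only member of $\cD(n,P)$ is $N(v)$. We let $J[n,P,N(v)]$ be the heavier of $\emptyset$ and $\{v\}$.

\medskip\noindent\textbf{Times $t<n$.}
Fix $P$ and $D$. A \emph{guess} consists of a subset $\{P_1,\dots,P_r\}$ of $\Gamma(t,P)$, possibly empty, and a set $D_i\in\cD(t+1,P_i)$ for each $i\in[r]$.

\begin{description}
\item[Step 1 (Candidates).]
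For each guess, put $D^*=D\cup D_1\cup\dots\cup D_r$. In every component $C^*$ of $G-D^*$, take the heaviest of the sets
\[
\emptyset,\quad J[t+1,P_1,D_1]\cap C^*,\quad\dots,\quad J[t+1,P_r,D_r]\cap C^*.
\]
The union of the sets taken is the \emph{candidate} of the guess.

\item[Step 2 (Selection).]
In every component $C$ of $G-D$, take the heaviest set of the form $S\cap C$, where $S$ is a candidate. Let $J[t,P,D]$ be the union of the sets taken.
\end{description}

Both steps form unions of independent sets that lie in distinct components. Hence all candidates and all entries are independent sets of $G-D$. We only need the entries that $I$ selects to be correct, and only inside their territories.

\begin{proposition}\label{prop:correct}
Let $P\in\cP_t$ be open, let $D=D_I(t,P)$, and let $C$ be a component of $G-D$ that is contained in $K(t,P)$. Then $J[t,P,D]\cap C=I\cap C$.
\end{proposition}

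\begin{proof}
By Corollary~\ref{cor:cover} and Observation~\ref{obs:component}, $I\cap C$ is the heaviest independent set of $G[C]$. We use induction on $n-t$. If $t=n$, then $C=P$ is a single vertex, and the claim holds by the definition of the entry.

Let $t<n$. In view of Step~2, it suffices to find a candidate $S$ with $S\cap C=I\cap C$. Let $(t+1,P_1),\dots,(t+1,P_r)$ be those children of $(t,P)$ in $T_I$ whose parts are open, and let $D_i=D_I(t+1,P_i)$. By Observation~\ref{obs:tree}(i), this is a guess. Let $S$ be its candidate. By Corollary~\ref{cor:cover}, the set $D^*$ is disjoint from $I$. Since $D\subseteq D^*$, the set $C\setminus D^*$ is a union of components of $G-D^*$. So it is enough to show that $S\cap C^*=I\cap C^*$ for each such component $C^*$.

By Observation~\ref{obs:component}, $I\cap C^*$ is the heaviest independent set of $G[C^*]$. Step~1 therefore takes it, provided that it is among the sets compared. This is so if $I\cap C^*=\emptyset$. Otherwise, let $v\in I\cap C^*$. As $v\in K(t,P)$, it lies in the territory of a child of $(t,P)$. By Observation~\ref{obs:tree}(ii), the part of this child is open, so $v\in K(t+1,P_i)$ for some $i\in[r]$.

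Let $C_i$ be the component of $G-D_i$ that contains $v$. We have $C^*\subseteq C_i$ because $D_i\subseteq D^*$, and $C_i\subseteq K(t+1,P_i)$ by Corollary~\ref{cor:cover}. By induction, $J[t+1,P_i,D_i]\cap C_i=I\cap C_i$. Hence $J[t+1,P_i,D_i]\cap C^*=I\cap C^*$, as needed.
\end{proof}

The part $V\in\cP_1$ is open, $D_I(1,V)=\emptyset$, and $K(1,V)=V$. Proposition~\ref{prop:correct} thus gives $J[1,V,\emptyset]=I$.

It remains to bound the running time. There are $\cO(n^5)$ entries with $P\neq A_t$, each with $\cO(n^3)$ guesses. There are $\cO(n^4)$ entries with $P=A_t$, each with $\cO(n^{15})$ guesses. A guess is processed with $\cO(n^2)$ elementary and arithmetic operations, on numbers of polynomial length. The total is $\cO(n^{21})$ operations, a bound that we have not tried to optimize. This proves Theorem~\ref{thm:main}.

\section{Graphs given without a contraction sequence}\label{sec:noseq}

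To prove Theorem~\ref{thm:noseq}, we show that twin-width at most $3$ forces a small value of a parameter that can be exploited without any decomposition.

\begin{definition}[Neighbor-depth~\cite{BKR23}]
The graph with no vertices has \emph{neighbor-depth} $0$. If $H$ is disconnected, then $\nd(H)$ is the maximum neighbor-depth of its components. If $H$ is connected, then
\[
\nd(H)=\min_{v\in V(H)}\max\{\nd(H-v),\ \nd(H-N[v])+1\}.
\]
\end{definition}

For every graph $H$, connected or not, and every vertex $v$ of $H$, we have
\begin{equation}\label{eq:branch}
\nd(H)\le\max\{\nd(H-v),\ \nd(H-N[v])+1\}.
\end{equation}
To see this, apply the definition to the component containing $v$, and note that the other components are also components of $H-v$. The next lemma is due to Bergougnoux, Korhonen and Razgon~\cite{BKR23}. We include its short proof in the weighted form that we need.

\begin{lemma}\label{lem:nd}
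\mwis\ can be solved in time $n^{\cO(\nd(G))}$, given only $G$ and its weights.
\end{lemma}

\begin{proof}
First, $\nd(H-u)\le\nd(H)$ for all $H$ and $u$. We argue by induction on $|V(H)|$, and we may assume that $H$ is connected. Let $v$ attain the minimum in the definition. If $u=v$, we are done. Otherwise, apply~\eqref{eq:branch} to $H-u$ and $v$, and then apply the induction hypothesis to $H-v$ and $H-N[v]$.

We now describe a procedure that, on input $(H,k)$, returns the heaviest independent set of $H$ if $\nd(H)\le k$, and fails otherwise. If $H$ has no vertices, it returns $\emptyset$. Otherwise, if $k=0$, it fails. If $H$ is disconnected, it treats the components separately. If $H$ is connected, it calls itself on $(H-N[v],k-1)$ for every vertex $v$, and fails if all these calls fail. Otherwise it fixes one $v$ whose call succeeded, say with result $S$, and calls itself on $(H-v,k)$. It fails if this call fails, and otherwise returns the heavier of its result and $S\cup\{v\}$. The choice of $v$ is harmless by the first paragraph, so the procedure is correct.

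One call leads to at most $n$ calls on connected graphs with the same value of $k$, as each of them deletes a different vertex. Together these make at most $n^2$ calls with value $k-1$. The running time is thus $n^{\cO(k)}$, and we try $k=1,2,\dots$ until the procedure succeeds on $G$.
\end{proof}

We bound the neighbor-depth by means of a \emph{strategy} that adaptively asks questions of the form ``is $v\in I$?'' about an unknown independent set $I$ of $G$. It remembers the answers and never repeats a question. A vertex is \emph{eliminated} once it has been asked about, or once one of its neighbors has received a positive answer.

\begin{lemma}\label{lem:strategy}
Suppose that, for every independent set $I$, a strategy receives at most $q$ positive answers, and that deleting the vertices eliminated by the end leaves only components of neighbor-depth at most $d$. Then $\nd(G)\le q+d$.
\end{lemma}

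\begin{proof}
Consider a reachable state of the strategy, with set $X$ of eliminated vertices, from which at most $r$ further positive answers are possible. We show that $\nd(G-X)\le r+d$, by induction from the final states, where this holds by assumption. Let $v$ be the next vertex asked about. If $v\in X$, then $v$ has a neighbor in $I$, so the answer is negative and $X$ does not change. If $v\notin X$, then both answers are possible, since the vertices with positive answers so far form an independent set to which $v$ can be added. The two answers turn $G-X$ into $(G-X)-v$ and $(G-X)-N[v]$, and the claim follows from~\eqref{eq:branch}.
\end{proof}

Fix a $3$-sequence of $G$. Our strategy uses this sequence, but the algorithm of Lemma~\ref{lem:nd} does not. We first show that a cut with few red edges can be evaluated with few positive answers.

\begin{lemma}\label{lem:evaluate}
Let $\tau\in[n]$.
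\begin{enumerate}[(i)]
\item For $L\subseteq\cP_\tau$, a strategy can determine $K(\tau,L)$ with at most $|E(L)|$ positive answers.
\item For $P\in\cP_\tau$, a strategy can ensure with at most four positive answers that every edge between $K(\tau,P)$ and its complement has an eliminated end.
\end{enumerate}
\end{lemma}

\begin{proof}
To \emph{read} a track with list $Q_1,\dots,Q_m$, go through the vertices of $\cn(Q_1),\cn(Q_2),\dots$ in this order, and stop at the first vertex that belongs to $I$. This costs at most one positive answer and reveals $j(I)$. Afterwards the selected cover is eliminated: the sets $\cn(Q_i)$ with $i<j(I)$ have been asked about, and if $j(I)\le m$, then $Q_{j(I)}$ lies in the neighborhood of the vertex at which we stopped.

(i) Read the tracks of all edges in $E(L)$. By Corollary~\ref{cor:live} and Observation~\ref{obs:cover}(ii), a part $B$ switches at time $t$ if and only if $\deg_t(B)\le2$ and $\{A_t,B\}$ is a crossing pair that is a live position of one of these tracks at time $t$. So we can compute $L_{\tau+1},\dots,L_n$ in turn.

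(ii) Go through $\cn(P)$ and stop at the first vertex of $I$. If there is one, then $P$ is blocked and eliminated, and $K(\tau,P)=P$ by Observation~\ref{obs:tree}(ii). Otherwise $P$ is open, and we read the tracks of its at most three red edges. Then $D_I(\tau,P)$ is eliminated, and Corollary~\ref{cor:cover} applies.
\end{proof}

The tree $T_\emptyset$ of the empty independent set supplies enough such cuts for a binary search.

\begin{lemma}\label{lem:split}
For every $t\in[n]$ and every $\cC\subseteq\cP_t$ with $|\cC|\ge2$, there is a set $L\subseteq\cP_t$ with $|E(L)|\le3$ and $|\cC|/10\le|L\cap\cC|\le|\cC|/2$.
\end{lemma}

\begin{proof}
For a node $x=(\tau,P)$ of $T_\emptyset$ with $\tau\le t$, let $L(x)$ be the set of parts $Q$ such that $(t,Q)$ is a descendant of $x$. All parts are open with respect to $\emptyset$. So by Corollary~\ref{cor:live}, applied to $\{P\}$, every edge of $R_t$ leaving $L(x)$ is the position at time $t$ of one of at most three tracks. Hence $|E(L(x))|\le3$.

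Choose a deepest such node $x$ with $|L(x)\cap\cC|>|\cC|/2$; the root qualifies. Since $|\cC|\ge2$, the time of $x$ is less than $t$. One of the at most five children $y$ of $x$ satisfies $|L(y)\cap\cC|\ge|\cC|/10$, and $|L(y)\cap\cC|\le|\cC|/2$ by the choice of $x$.
\end{proof}

\begin{proposition}\label{prop:depth}
Every $n$-vertex graph of twin-width at most $3$, with $n\ge2$, has neighbor-depth $\cO(\log^3 n)$.
\end{proposition}

\begin{proof}
Call a node of $T_I$ \emph{heavy} if its territory has more than $n/2$ vertices. There is at most one heavy node at each time, and the parent of a heavy node is heavy. The root is heavy, and no node at time $n$ is.

For a given time $t$, the strategy finds the heavy node at time $t$, or learns that there is none, as follows. It starts with $\cC=\cP_t$. While $|\cC|\ge2$, it takes $L$ from Lemma~\ref{lem:split} and determines $K(t,L)$ by Lemma~\ref{lem:evaluate}(i). It replaces $\cC$ by $\cC\cap L$ if $|K(t,L)|>n/2$, and by $\cC\setminus L$ otherwise. The part of a heavy node is never discarded, and $|\cC|$ drops by at least a tenth in each round. When one part remains, the strategy determines its territory. All this costs $\cO(\log n)$ positive answers.

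By binary search on $t$, the strategy finds the last heavy node $(t,P)$ with $\cO(\log^2 n)$ positive answers, and $t<n$. It then applies Lemma~\ref{lem:evaluate}(ii) to $(t,P)$ and to $(t+1,P')$ for every $P'\in\Gamma(t,P)$, which costs at most $24$ more. Delete all eliminated vertices. By Observation~\ref{obs:tree}(i), each remaining component lies either outside $K(t,P)$ or inside the territory of a child of $(t,P)$. In both cases it has at most $n/2$ vertices.

Let $f(n)$ be the largest neighbor-depth of a graph of twin-width at most $3$ with at most $n$ vertices. The remaining components have twin-width at most $3$, so Lemma~\ref{lem:strategy} gives $f(n)\le f(\lfloor n/2\rfloor)+\cO(\log^2 n)$. As $f(1)=1$, we get $f(n)=\cO(\log^3 n)$.
\end{proof}

Theorem~\ref{thm:noseq} follows from Lemma~\ref{lem:nd} and Proposition~\ref{prop:depth}.

\section{Conclusion}

Together with the hardness result of~\cite{BBD22}, Theorem~\ref{thm:main} locates the boundary for \textsc{Maximum Independent Set} on graphs of small twin-width. Given a contraction sequence, the problem is polynomial up to twin-width $3$, and it is NP-hard from twin-width $4$ on. The proof shows why the boundary lies there. In a $3$-sequence, each part either has red degree at most $2$, so that a cut can pass over it without gaining red edges, or has no room for a further red edge. In a $4$-sequence, a part of red degree $3$ has neither property.

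Without the sequence, our running time is quasi-polynomial and not polynomial. This leaves the following question.

\begin{question*}
Can \mwis\ be solved in polynomial time on graphs of twin-width at most $3$ when no $3$-sequence is given?
\end{question*}

\end{document}
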